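\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\newcommand{\isfixed}{\textnormal{\texttt{is\_fixed}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{CM points on Shimura curves via principal ideals modulo $N$}
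\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saia gave an algorithm that lists the points on the Shimura curve $X_0^D(N)_{/\Q}$ with CM by a given imaginary quadratic order $\oo$, together with their residue fields and ramification indices. We give a short proof of this result that uses neither isogeny volcanoes nor a reduction to prime-power level. Galois orbits of CM points are matched with principal ideals of the finite ring $\oo/N\oo$, and these with square roots of the discriminant of $\oo$ modulo $4d$ for $d\mid N$. The resulting description has the same form for every level and every order. We also recover Saia's theorem on the CM fibers of $X_1^D(N)\to X_0^D(N)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The residue fields of CM points on modular curves are now known in detail. Following work of Kwon \cite{Kw99} and Bourdon--Clark \cite{BC20} on isogenies of CM elliptic curves, Clark and Clark--Saia \cite{Cl22,CS22} computed the fiber of $X_0(N)\to X(1)$ over every CM point. Saia \cite{Sai24} did the same for the Shimura curves $X_0^D(N)$, which classify abelian surfaces with quaternionic multiplication (QM) and level structure.

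Throughout, $D$ is the discriminant of an indefinite quaternion algebra over $\Q$ (we allow $D=1$), and $N$ is a positive integer prime to $D$. We fix an imaginary quadratic field $K\subset\C$ of discriminant $\Delta_K$, and write $\oo(m)$ and $K(m)$ for its order and its ring class field of conductor $m$. We also fix an order $\oo=\oo(f)$, of discriminant $\Delta=f^2\Delta_K$. A point of $X_0^D(N)$ or $X_1^D(N)$ is an \textbf{$\oo$-CM point} if the ring of QM-equivariant geometric endomorphisms of the underlying surface is isomorphic to $\oo$. For a closed point $x$ over $\Q$ we put $K(x)=K\cdot\Q(x)$. The main theorem of \cite{Sai24} is the following.

\begin{theorem}[{\cite[Thm.~1.1]{Sai24}}]\label{main}
There is an algorithm that computes from $D$, $N$ and $\Delta$ a list of tuples $(\isfixed,f',e,c)$, where $\isfixed$ is a boolean, $f'$ is a multiple of $f$, $e\in\{1,2,3\}$ and $c\geq1$, with the following meaning. For each tuple, exactly $c$ closed $\oo$-CM points $x$ on $X_0^D(N)_{/\Q}$ satisfy
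\begin{itemize}
\item $K(x)\cong K(f')$,
\item $[K(x):\Q(x)]$ is $2$ if $\isfixed$ is True and $1$ if it is False, and
\item the map $X_0^D(N)\to X_0^D(1)$ has ramification index $e$ at $x$.
\end{itemize}
Every closed $\oo$-CM point is counted by exactly one tuple.
\end{theorem}

The proof in \cite{Sai24} writes QM surfaces with CM as products of elliptic curves, shows that their $\ell$-isogeny graphs are volcanoes, and finds the action of Galois on these graphs. It then counts paths of eleven types, with three separate analyses for $\ell=2$. Prime-power levels are assembled using tensor products of subfields of ring class fields, and a further argument handles $\Delta\in\{-3,-4\}$.

In this paper we replace these steps by one elementary statement about the ring $\oo/N\oo$. The answer can then be written down in full. For each positive divisor $d$ of $N$, set
\[
S_d:=\left\{\beta\in\Z/2d\Z \;:\; \beta^2\equiv\Delta \!\!\pmod{4d},\quad \gcd\left(d,\ \beta,\ \frac{\beta^2-\Delta}{4d},\ \frac Nd\right)=1\right\}.
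\]
Replacing $\beta$ by $\beta+2d$ adds $\beta+d$ to the third entry of the gcd, so $S_d$ is well defined.

\begin{theorem}\label{param}
If some prime $p\mid D$ splits in $K$ or divides $f$, then $X_0^D(N)$ has no $\oo$-CM points. Otherwise, let $b$ be the number of primes $p\mid D$ that are inert in $K$. The closed $\oo$-CM points on $X_0^D(N)_{/K}$ are then in bijection with the triples
\[
(\eta,d,\beta),\qquad \eta\in\{\pm1\}^b,\quad d\mid N,\quad \beta\in S_d,
\]
in such a way that the point labeled $(\eta,d,\beta)$
\begin{enumerate}
\item has residue field $K(fN/d)$,
\item has ramification index $[\oo^\times:\oo(fN/d)^\times]$ over $X_0^D(1)$, and
\item is sent to the point labeled $(-\eta,d,-\beta)$ by the nontrivial element of $\Gal(K/\Q)$.
\end{enumerate}
\end{theorem}

The proof runs as follows. In \S\ref{background} we recall the adelic description of the curves and Shimura's reciprocity law. Apart from these, we use only textbook facts about quaternion algebras and ring class fields. In \S\ref{embeddings} we identify closed CM points over $K$ with conjugacy classes of local embeddings. At the primes dividing $N$, these classes amount to orbits of $(\oo/N\oo)^\times$ on the cyclic subgroups of order $N$ in $\oo/N\oo$. The key point, in \S\ref{algebra}, is that \emph{the orbit of such a subgroup is determined by the ideal it generates}. Theorem \ref{param} follows in \S\ref{X0}, and Theorem \ref{main} is obtained by counting the orbits of the involution in part (3); see Algorithm \ref{algorithm}.

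In \S\ref{X1} the same setup gives Saia's result on $X_1^D(N)$ in a few lines. Here $\varphi$ is Euler's function.

\begin{theorem}[{\cite[Thm.~1.2]{Sai24}}]\label{inert}
Let $x$ be a closed $\oo$-CM point on $X_0^D(N)_{/\Q}$. Exactly one closed point of $X_1^D(N)_{/\Q}$ lies over $x$. If $N\leq3$, its ramification index and residue degree over $x$ are both $1$. If $N\geq4$, they are $w$ and $\varphi(N)/(2w)$ respectively, where $w=\#\oo^\times/2$ if $x$ is unramified over $X_0^D(1)$ and $w=1$ otherwise.
\end{theorem}

Our tools have a long history. The description of Galois orbits by local embeddings goes back to Eichler and Shimura, and we claim no novelty for \S\ref{embeddings}. Jordan \cite{Jor81} and Gonz\'alez--Rotger \cite[\S5]{GR06} used it to find residue fields over $\Q$ at level $1$ and at squarefree level; see \cite{CV05} for the adelic formalism. Labeling Heegner points by square roots of $\Delta$ modulo $4N$, which is the case $d=N$ above, is classical \cite{Gro84,GKZ87}. Guo--Yang \cite{GY19} use similar labels on Shimura curves, and Hijikata \cite{Hij74} counts local embeddings into Eichler orders by quadratic congruences.

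The closest precedent for \S\ref{algebra} is the work of Bourdon--Clark \cite[\S7]{BC20}, who study the $(\oo/N\oo)^\times$-orbit of a torsion point through its annihilator in order to find least degrees on $X_1(N)_{/K}$. Conjugation-stable ideals govern isogenies over $\Q(j)$ in \cite{Kw99}. For $D=1$, Novak \cite{Nov25} counts rational CM points on arbitrary modular curves by running through double cosets in $\mathrm{GL}_2(\Z/N\Z)$. What we add is the explicit list of all orbits, with their stabilizers and the action of conjugation (Proposition \ref{orbits}), and with it the uniform statement of Theorem \ref{param}. We do not revisit the applications to primitive degrees and sporadic points in \cite{Sai24}.

\section{Background}\label{background}

\subsection{Shimura curves}
Let $B$ be the quaternion algebra of discriminant $D$ over $\Q$, and let $\OO\subset B$ be a maximal order. A subscript $p$ denotes tensor product with $\Z_p$, and a hat denotes tensor product with $\wh\Z$. For $p\nmid D$ we fix an isomorphism $\OO_p\cong M_2(\Z_p)$. Let $U_0\subseteq\wh\OO^\times$ be the group of elements that are upper triangular modulo $N$. Let $U_1\subseteq U_0$ be the subgroup on which a specified diagonal entry is $1$ modulo $N$; conventions differ on which entry, and the choice will not matter. The letters $U$ and $U'$ always stand for one of $U_1$, $U_0$ and $\wh\OO^\times$.

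The set $\mathcal H:=\{J\in B\otimes\R: J^2=-1\}$, on which $B^\times$ acts by conjugation, is a copy of $\C\smallsetminus\R$. The canonical model $X_U$ over $\Q$ has complex points
\[
X_U(\C)=B^\times\backslash\bigl(\mathcal H\times\wh B^\times/U\bigr),
\]
where we ignore the cusps if $D=1$. The three choices of $U$ give $X_1^D(N)$, $X_0^D(N)$ and $X_0^D(1)$. The natural maps between them are defined over $\Q$, and $X_1^D(N)\to X_0^D(N)$ has degree $\max\{1,\varphi(N)/2\}$.

The curve $X_0^D(N)_{/\Q}$ is the coarse moduli scheme of abelian surfaces $A$ with an action of $\OO$ and an $\OO$-stable subgroup $Q\cong(\Z/N\Z)^2$. The point $[J,g]$ corresponds to the torus
\begin{equation}\label{torus}
A=(B\otimes\R)/(B\cap g\wh\OO),
\end{equation}
whose complex structure is left multiplication by $J$, and on which $\OO$ acts by right multiplication through the standard involution. The subgroup $Q$ of $A[N]\cong g\wh\OO/Ng\wh\OO$ is $g$ times the set of matrices modulo $N$ with zero second row. For all of this see \cite{Sh67,Del71,Buz97,Mil05}.

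\subsection{CM points}\label{CM}
An embedding $q:K\to B$ extends $\R$-linearly to $\C$, and is determined by $J_q:=q(i)\in\mathcal H$. We write $[q,g]$ for $[J_q,g]$. The endomorphisms of \eqref{torus} that commute with $\OO$ are the left multiplications by those elements of $B\cap g\wh\OO g^{-1}$ that commute with $J$, that is, lie in $\R[J]$. So the $\oo$-CM points in $X_U(\C)$ are the points
\[
[q,g]\quad\text{with}\quad q^{-1}(g\wh\OO g^{-1})=\oo .
\]

For an embedding $q$ of $K$, $K_p$ or $\wh K$, put $\bar q(t):=q(\bar t)$. The complex conjugate of $(A,Q)$ is the same real torus, with the same $\OO$-action and subgroup, but with complex structure $-J$. Since $J_{\bar q}=-J_q$, complex conjugation acts on the CM points of $X_0^D(N)(\C)$ by
\begin{equation}\label{conj}
[q,g]\longmapsto[\bar q,g].
\end{equation}

We will use the following standard facts \cite[Ch.~7, 13, 14]{Voi21}. The field $K$ embeds in $B$ if and only if $K_p$ is a field for all $p\mid D$. Any two embeddings $K\to B$ are conjugate, and the image of each is its own centralizer. The same holds for embeddings $K_p\to B_p$. For $p\mid D$, the algebra $B_p$ is a division algebra, $\OO_p$ is its set of integral elements, the residue field of $\OO_p$ is $\F_{p^2}$, and $\ord_p\circ\nrd$ induces an isomorphism $B_p^\times/\OO_p^\times\cong\Z$.

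\subsection{The reciprocity law}
The Artin map $\wh K^\times\to\Gal(K^{\mathrm{ab}}/K)$ is surjective, and $K(m)$ is the class field of the subgroup $K^\times\wh\oo(m)^\times$. The following property characterizes the canonical model. It is due to Shimura \cite{Sh67}; for the adelic form see \cite{Del71} or \cite[Def.~12.8 and \S14]{Mil05}.

\begin{theorem}[Shimura]\label{reciprocity}
Each point $[q,g]\in X_U(\C)$ is defined over $K^{\mathrm{ab}}$, and the Artin symbol of $s\in\wh K^\times$ sends it to $[q,q(s)g]$.
\end{theorem}

Other sign conventions invert or conjugate $s$. This changes no Galois orbit and no ring class field, so it does not affect our results.

\section{Optimal embeddings and the action of Galois}\label{embeddings}

An embedding of $\Q_p$-algebras $\theta_p:K_p\to B_p$ is \textbf{optimal} if $\theta_p^{-1}(\OO_p)=\oo_p$. Let $\mathcal E$ be the set of families $\theta=(\theta_p)_p$ of optimal embeddings, viewed as maps $\wh K\to\wh B$. The group $\wh\OO^\times$ acts on $\mathcal E$ by conjugation.

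Write $\oo=\Z[\omega]$. For $p\nmid D$, the basis $(1,\omega)$ identifies $\OO_p\cong M_2(\Z_p)$ with $\End_{\Z_p}(\oo_p)$. The action of $K_p$ on itself by multiplication is then an optimal embedding $\rho_p:K_p\to B_p$.

\begin{lemma}\label{local}
Let $p$ be a prime.
\begin{enumerate}
\item If $p\nmid D$, the optimal embeddings at $p$ are the maps $h^{-1}\rho_ph$ with $h\in\OO_p^\times$. The element $h$ is unique up to left multiplication by $\rho_p(\oo_p^\times)$.
\item If $p\mid D$, there is no optimal embedding when $p$ splits in $K$ or divides $f$. Otherwise there is one $\OO_p^\times$-conjugacy class of them if $p$ ramifies in $K$, and there are two, exchanged by $\theta_p\mapsto\bar\theta_p$, if $p$ is inert.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta_p$ be optimal. Then $\theta_p(\omega)$ is not scalar modulo $p$, because $(\omega-a)/p\notin\oo_p$ for all $a\in\Z$. So there is a vector $v$ such that $v$ and $\theta_p(\omega)v$ form a $\Z_p$-basis of $\oo_p$. The map $t\mapsto\theta_p(t)v$ is then an element $h^{-1}$ of $\OO_p^\times$, and $\theta_p=h^{-1}\rho_ph$. Conversely, every such conjugate is optimal, and the centralizer of $\rho_p$ in $\OO_p^\times$ is $\rho_p(\oo_p^\times)$.

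(2) Embeddings exist exactly when $K_p$ is a field. Each of them pulls $\OO_p$ back to the maximal order of $K_p$, so is optimal exactly when $p\nmid f$. The conjugacy classes are then indexed by
\[
K_p^\times\backslash B_p^\times/\OO_p^\times\cong\Z/\ord_p(\Nm K_p^\times),
\]
which has order $1$ if $p$ ramifies and $2$ if $p$ is inert. In the inert case, $\theta_p$ and $\bar\theta_p$ induce different isomorphisms from $\oo/p\oo$ to the residue field of $\OO_p$. That field is commutative, so they are not conjugate under $\OO_p^\times$.
\end{proof}

For $\theta\in\mathcal E$, the group $K^\times\cap\theta^{-1}(U)$ lies in $\oo^\times$. Let $w_U(\theta)$ be the order of its image in $\oo^\times/\{\pm1\}$.

\begin{proposition}\label{dictionary}
The rule $[q,g]\mapsto\theta=g^{-1}qg$ gives a bijection from the closed $\oo$-CM points on $(X_U)_{/K}$ to the $U$-conjugacy classes in $\mathcal E$. If the point $y$ corresponds to $\theta$, then:
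\begin{enumerate}
\item the residue field of $y$ is the class field of $K^\times\theta^{-1}(U)$;
\item for $U\subseteq U'$, the map $X_U\to X_{U'}$ has ramification index $w_{U'}(\theta)/w_U(\theta)$ at $y$;
\item for $U=U_0$, the conjugate of $y$ under $\Gal(K/\Q)$ corresponds to $\bar\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \S\ref{CM}, the point $[q,g]$ has CM by $\oo$ exactly when $g^{-1}qg\in\mathcal E$. The $U$-class of $g^{-1}qg$ does not depend on the representative $(q,g)$. Any two $\oo$-CM points can be written as $[q,g]$ and $[q,g']$ with the same $q$. They give the same class if and only if $g'\in q(\wh K^\times)gU$. By Theorem \ref{reciprocity}, this says that they are Galois conjugate over $K$. So the rule is well defined and injective on closed points.

Now let $\theta\in\mathcal E$. Then $K_p$ is a field for all $p\mid D$, so there is an embedding $q:K\to B$. Write $\theta_p=g_p^{-1}qg_p$ with $g_p\in B_p^\times$. For almost all $p$ the embedding $q$ is optimal at $p$, and Lemma \ref{local}(1) lets us take $g_p\in\OO_p^\times$. Then $g=(g_p)$ lies in $\wh B^\times$, which proves surjectivity.

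We have $[q,q(s)g]=[q,g]$ if and only if $q(s)g\in q(K^\times)gU$, that is, $s\in K^\times\theta^{-1}(U)$. This gives (1). The map $J\mapsto[J,g]$ is the quotient of $\mathcal H$ by the discrete group $B^\times\cap gUg^{-1}$, in which $J_q$ has stabilizer $q(K^\times\cap\theta^{-1}(U))$. Its local degree at $J_q$ is therefore $w_U(\theta)$, which gives (2). Part (3) is \eqref{conj}.
\end{proof}

\section{Algebraic results on the ring $\oo/N\oo$}\label{algebra}

Put $R:=\oo/N\oo$, and let $\mathcal C$ be the set of cyclic subgroups of order $N$ of the additive group of $R$. Both $R^\times$ and complex conjugation act on $\mathcal C$.

For $d\geq1$ and $\beta^2\equiv\Delta\pmod{4d}$, put
\[
\omega_\beta:=\frac{\beta+\sqrt\Delta}{2},\qquad \fa(d,\beta):=\Z d+\Z\omega_\beta .
\]
Then $\oo=\Z[\omega_\beta]$ and $d\mid\Nm(\omega_\beta)$, so $\omega_\beta\mapsto0$ defines a ring homomorphism $\oo\to\Z/d\Z$, with kernel $\fa(d,\beta)$. Every ring homomorphism $\oo\to\Z/d\Z$ arises in this way from a unique $\beta$ modulo $2d$. Hence the $\fa(d,\beta)$ are exactly the ideals of $\oo$ whose quotient is a cyclic group of order $d$.

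\begin{proposition}\label{orbits}
Sending $C\in\mathcal C$ to the preimage in $\oo$ of the ideal $RC$ gives a bijection
\[
R^\times\backslash\mathcal C\;\longrightarrow\;\{\fa(d,\beta): d\mid N,\ \beta\in S_d\}.
\]
If $C$ is sent to $\fa(d,\beta)$, then $\overline C$ is sent to $\fa(d,-\beta)$, and
\begin{equation}\label{stab}
\{t\in\oo: tC\subseteq C\}=\oo(fN/d).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Injectivity.} Two elements $v,v'$ of a finite commutative ring that generate the same ideal differ by a unit. Indeed, we may assume that the ring is local. Write $v'=av$ and $v=a'v'$. Either $a$ is a unit, or $1-aa'$ is a unit and $v=v'=0$. Applying this to generators of $C$ and $C'$, we see that $RC=RC'$ if and only if $C$ and $C'$ lie in the same $R^\times$-orbit.

\emph{The image.} Call $v\in\oo$ \textbf{primitive} if $v\notin p\oo$ for every prime $p\mid N$, or equivalently if $v$ has additive order $N$ in $R$. We must find the ideals $v\oo+N\oo$ with $v$ primitive. Let $m_1\mid m_2$ be the elementary divisors of multiplication by such a $v$ on $\oo$. Then $m_1m_2=\Nm(v)$, and $m_1$ is prime to $N$ because $v\in m_1\oo$. Hence
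\begin{equation}\label{index}
\oo/(v\oo+N\oo)\ \text{ is cyclic of order }\ \gcd(\Nm(v),N).
\end{equation}
So every ideal in the image is some $\fa(d,\beta)$ with $d\mid N$.

Fix any $\fa(d,\beta)$ with $d\mid N$. An element $v=xd+y\omega_\beta$ of this ideal has norm $d\cdot F(x,y)$, where
\[
F(x,y):=dx^2+\beta xy+\frac{\beta^2-\Delta}{4d}\,y^2 .
\]
If $v$ is primitive, then comparing indices by \eqref{index} gives
\begin{equation}\label{generate}
v\oo+N\oo=\fa(d,\beta)\iff\gcd\bigl(F(x,y),N/d\bigr)=1.
\end{equation}
The right side forces $\beta\in S_d$. Conversely, suppose $\beta\in S_d$. For each prime $p\mid N/d$, one of $F(1,0)$, $F(0,1)$ and $F(1,1)$ is prime to $p$. By the Chinese remainder theorem we can choose $x,y$ with $p\nmid F(x,y)$ for all $p\mid N/d$, and with $p\nmid y$ for all other $p\mid N$. Then $v$ is primitive, since $v\in p\oo$ would make $p$ divide $xd$ and $y$, hence also $F(x,y)$. By \eqref{generate}, the ideal $\fa(d,\beta)$ lies in the image.

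\emph{Conjugates and stabilizers.} The conjugate of $\fa(d,\beta)$ is $\fa(d,-\beta)$, which gives the claim about $\overline C$. If $v$ generates $C$, then $t\mapsto tv$ maps $\oo$ onto the group $RC/C$, of order $(N^2/d)/N=N/d$. The kernel is the left side of \eqref{stab}. It is thus a subring of index $N/d$ in $\oo$, so it equals $\oo(fN/d)$.
\end{proof}

\section{CM points on $X_0^D(N)_{/\Q}$}\label{X0}

\subsection{The CM locus over $K$}

\begin{proof}[Proof of Theorem \ref{param}]
By Proposition \ref{dictionary}, we must list the $U_0$-conjugacy classes in $\mathcal E$. Write $U_0=\prod_{p\mid D}\OO_p^\times\times V$, where $V$ is a subgroup of $G:=\prod_{p\nmid D}\OO_p^\times$. The two factors can be treated separately.

At the primes dividing $D$, Lemma \ref{local}(2) gives the first assertion of the theorem. In the remaining case it labels the classes by $\eta\in\{\pm1\}^b$, in such a way that $\theta\mapsto\bar\theta$ acts by $\eta\mapsto-\eta$.

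Away from $D$, put $\rho=(\rho_p)_{p\nmid D}$ and $T:=\prod_{p\nmid D}\rho_p(\oo_p^\times)$. By Lemma \ref{local}(1) we can write $\theta=h^{-1}\rho h$ with $h\in G$, and the classes correspond to the double cosets $T\backslash G/V$. The group $G$ acts on $R$ through $\mathrm{GL}_2(\Z/N\Z)$. It permutes $\mathcal C$ transitively, and $V$ is the stabilizer of the subgroup $C_0$ generated by $1$. The group $T$ acts through its quotient $R^\times$. So $h\mapsto C:=hC_0$ identifies $T\backslash G/V$ with $R^\times\backslash\mathcal C$, and Proposition \ref{orbits} labels this set by the pairs $(d,\beta)$. This gives the bijection.

By optimality and \eqref{stab},
\[
\theta^{-1}(\wh\OO^\times)=\wh\oo^\times\qquad\text{and}\qquad\theta^{-1}(U_0)=\{s\in\wh\oo^\times: sC=C\}=\wh\oo(fN/d)^\times .
\]
Parts (1) and (2) now follow from the corresponding parts of Proposition \ref{dictionary}. Finally, complex conjugation on the rings $\oo_p$ is an element $\kappa\in G$ with $\bar\rho=\kappa^{-1}\rho\kappa$. Replacing $\theta$ by $\bar\theta$ therefore replaces $h$ by $\kappa h$, hence $C$ by $\overline C$, hence $\beta$ by $-\beta$. With Proposition \ref{dictionary}(3), this proves (3).
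\end{proof}

\subsection{The main algorithm}

\begin{algorithm}\label{algorithm}
The input is $D$, $N$ and $\Delta=f^2\Delta_K$.
\begin{enumerate}
\item If some prime $p\mid D$ splits in $K$ or divides $f$, return the empty list. Otherwise let $b$ be the number of primes $p\mid D$ that are inert in $K$.
\item For each $d\mid N$, put
\[
r_d:=\begin{cases}\#(S_d\cap\{0,d\})&\text{if } b=0,\\ 0&\text{if } b>0,\end{cases}
\qquad
e_d:=\begin{cases}\#\oo^\times/2&\text{if } d<N,\\ 1&\text{if } d=N,\end{cases}
\]
and record the two tuples
\[
\left(\text{True},\ \frac{fN}{d},\ e_d,\ r_d\right)
\qquad\text{and}\qquad
\left(\text{False},\ \frac{fN}{d},\ e_d,\ \frac{2^b\,\#S_d-r_d}{2}\right).
\]
\item Discard the tuples with $c=0$. Merge tuples that have the same boolean, the same $e$ and the same field $K(f')$, adding their values of $c$ and keeping the least $f'$. Return the result.
\end{enumerate}
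\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
A closed point $x$ on $X_0^D(N)_{/\Q}$ is a $\Gal(K/\Q)$-orbit of closed points on $X_0^D(N)_{/K}$, namely the points of $\operatorname{Spec}(\Q(x)\otimes_\Q K)$. Each of these has residue field $K(x)$ and the same ramification index as $x$. The orbit has one element if $[K(x):\Q(x)]=2$, and two elements if $K(x)=\Q(x)$.

By Theorem \ref{param}, each $d\mid N$ contributes $2^b\,\#S_d$ points over $K$, all with residue field $K(fN/d)$. Their ramification index is $e_d\in\{1,2,3\}$, because a nonmaximal order has unit group $\{\pm1\}$. The point $(\eta,d,\beta)$ is fixed by $\Gal(K/\Q)$ exactly when $b=0$ and $\beta\equiv-\beta\pmod{2d}$, that is, $\beta\in\{0,d\}$. So $r_d$ of these points are fixed and the rest fall into pairs, as recorded in step (2).

Step (3) is needed because different conductors can give the same ring class field. It remains to see that such coincidences can be detected. At each prime one of the orders $\oo(m)$ and $\oo(m')$ contains the other, so $\wh\oo(m)^\times\wh\oo(m')^\times=\wh\oo(\gcd(m,m'))^\times$ and
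\[
K(m)\cap K(m')=K(\gcd(m,m')).
\]
Thus $K(m)=K(m')$ if and only if the orders of conductors $m$, $m'$ and $\gcd(m,m')$ have the same class number. This is decided by the formula \cite[Thm.~7.24]{Cox13}
\[
[K(m):K(1)]=\frac{m}{[\oo(1)^\times:\oo(m)^\times]}\prod_{p\mid m}\left(1-\left(\frac{\Delta_K}{p}\right)\frac1p\right).\qedhere
\]
\end{proof}

\begin{example}
Take $D=35$, $N=12$ and $\Delta=-140$, so that $f=2$ and $b=0$. We find
\[
S_1=\{0\},\qquad S_2=S_6=\emptyset,\qquad S_3=\{\pm2\},\qquad S_4=\{\pm2\},\qquad S_{12}=\{\pm2,\pm10\}.
\]
The output is $(\text{True},24,1,1)$, $(\text{False},8,1,1)$, $(\text{False},6,1,1)$, $(\text{False},2,1,2)$. These five points have degrees $8,8,4,2,2$ over the unique closed $\oo$-CM point on $X_0^{35}(1)_{/\Q}$. The sum is $24$, the degree of the covering.
\end{example}

\begin{remark}
For $N=1$ we recover the dichotomy of Jordan and Gonz\'alez--Rotger \cite{Jor81,GR06}: the field $\Q(x)$ has index $2$ in $K(f)$ if every prime dividing $D$ ramifies in $K$, and equals $K(f)$ otherwise. The two cases appear interchanged where this result is quoted in \S2.3 of the arXiv version of \cite{Sai24}. The path counts in \S6 of that paper use the form given here.
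\end{remark}

\subsection{A closed formula}
The proof of Theorem \ref{main} is complete. We add a formula for $\#S_d$, so that the algorithm need not run through the residues modulo $2d$. Let $\nu_f(d)$ be the number of $\beta\in\Z/2d\Z$ with $\beta^2\equiv f^2\Delta_K\pmod{4d}$, and let $\mu$ be the M\"obius function.

\begin{proposition}
We have
\[
\#S_d=\sum_{m\mid\gcd(d,\,N/d,\,f)}\mu(m)\,\nu_{f/m}(d/m).
\]
The function $\nu_f$ is multiplicative. For any prime $\ell$, with $L=\ord_\ell(f)$ and $\chi=\left(\frac{\Delta_K}{\ell}\right)$,
\[
\nu_f(\ell^k)=\begin{cases}\ell^{\lfloor k/2\rfloor}&\text{if } k\leq2L,\\ (1+\chi)\,\ell^L&\text{if } k=2L+1,\\ \chi(1+\chi)\,\ell^L&\text{if } k\geq2L+2.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $m\mid d$. If $m$ divides both $\beta$ and $(\beta^2-\Delta)/4d$, then $\Delta/m^2$ is a discriminant, so $m\mid f$. In that case $\beta\mapsto\beta/m$ matches these $\beta$ with the residues counted by $\nu_{f/m}(d/m)$. The first formula follows by inclusion--exclusion.

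Write $\oo(1)=\Z[\omega_K]$. Then $\nu_f(d)$ counts the roots modulo $d$ of $P(x):=\Nm(x+f\omega_K)$, so it is multiplicative. Let $x\in\Z_\ell$. If $\ord_\ell(x)<L$, then $\ord_\ell P(x)=2\ord_\ell(x)$. Otherwise $x=fy$ with $y\in\Z_\ell$, and $P(x)=f^2\Nm(y+\omega_K)$. For $k\leq2L$, the roots modulo $\ell^k$ are therefore the $x$ with $\ord_\ell(x)\geq k/2$. For $k>2L$, there are $\ell^L\nu_1(\ell^{k-2L})$ roots. Finally, $\nu_1(\ell^j)$ counts the ideals of $\oo(1)$ with quotient $\Z/\ell^j\Z$. There are $1+\chi$ of these for $j=1$. For $j\geq2$ there are two if $\ell$ splits and none otherwise.
\end{proof}

\section{CM points on $X_1^D(N)_{/\Q}$}\label{X1}

\begin{proof}[Proof of Theorem \ref{inert}]
We have $U_0=\wh\Z^\times U_1$, and $\wh\Z^\times$ is central, so $U_0$ and $U_1$ have the same conjugacy classes in $\mathcal E$. By Proposition \ref{dictionary}, the map $X_1^D(N)\to X_0^D(N)$ is bijective on closed $\oo$-CM points over $K$. It commutes with $\Gal(K/\Q)$, so the same is true over $\Q$.

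For $N\leq3$ the map has degree $1$. Let $N\geq4$, and let $\theta$ correspond to a point of $X_0^D(N)_{/K}$ above $x$. Any $\zeta\in K^\times\cap\theta^{-1}(U_1)$ is a root of unity with
\[
\Nm(\zeta-1)\equiv\det(\theta(\zeta)-1)\equiv0\pmod N.
\]
Since $0<|\zeta-1|^2<4$ for $\zeta\neq\pm1$, we get $w_{U_1}(\theta)=1$. By Proposition \ref{dictionary}(2), the ramification index over $x$ is $w_{U_0}(\theta)=\#\oo^\times/(2e)$, where $e$ is the ramification index of $x$ over $X_0^D(1)$. As $e$ is $1$ or $\#\oo^\times/2$, this equals $w$. The map has degree $\varphi(N)/2$ and the fiber has one point, so the residue degree is $\varphi(N)/(2w)$.
\end{proof}

\end{document}
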